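\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\ip}{\,\lrcorner\,}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\HL}{H^{\cL}}
\newcommand{\HP}{H^{\cP}}
\newcommand{\HQ}{H^{\cQ}}
\newcommand{\HT}{H^{\cT}}
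\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hitchin index and Einstein co-index]{A short proof of the Hitchin index theorems for nearly Kähler and nearly parallel $G_2$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solé-Farré introduced Hitchin-type functionals for nearly Kähler and nearly parallel $G_2$-structures, and showed that their index is at most the Einstein co-index. We give a short proof of his theorems on these functionals.

Each functional exceeds the Einstein--Hilbert action by a multiple of the squared norm of one torsion form, and the index bound follows by differentiating this identity twice. The proof needs no adapted Hodge decomposition, no slice theorem and no formula for the Lichnerowicz Laplacian.
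\end{abstract}
\maketitle

\section{Introduction}

Let $(M^n,g)$ be a closed Riemannian manifold. A torsion-free conical $G_2$-structure on the cone $dr^2+r^2g$ amounts to a nearly Kähler structure on $M^6$, and a torsion-free conical $\mathrm{Spin}(7)$-structure amounts to a nearly parallel $G_2$-structure on $M^7$. In both cases the cone is Ricci-flat, so $\Ric_g=(n-1)g$, and $g$ is a critical point of the Einstein--Hilbert action
\[
\cS(g)=\frac{1}{n-1}\int_M\big(s_g-(n-1)(n-2)\big)\vol_g\;.
\]
The \emph{Einstein co-index} of $g$ is the largest dimension of a space of trace-free, divergence-free symmetric $2$-tensors on which $\delta^2\cS$ is positive definite.

Hitchin \cite{Hit00,Hit01} realised the two geometries as critical points of functionals $\cL$ and $\cP$ on stable exact forms. Solé-Farré \cite{Sol24a} introduced two further functionals, $\cQ$ and $\cT$, and attached an index to them. This \emph{Hitchin index} enters the deformation theory of $G_2$-conifolds of Karigiannis and Lotay \cite{KL20}, and it is non-zero for the inhomogeneous nearly Kähler structure on $S^3\times S^3$ \cite{Sol24b}. In dimension six the functional is
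\[
\cQ(\omega)=\frac13\int_M\vol_{d\omega}-4\int_M\vol_\omega\;,
\]
defined on the set $\cU$ of $2$-forms such that $d\omega$ is stable, $\omega$ is stable and positive with respect to $d\omega$, and $\omega^2$ is exact. Each $\omega\in\cU$ determines a metric. We give a new proof of the main theorem of \cite{Sol24a}.

\begin{theorem*}[Solé-Farré]
The functional $\cQ:\cU\to\R$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cQ\geq\cS$, with equality exactly at the rescalings of nearly Kähler structures (Prop.~\ref{defect6}).
\item Its critical points are the nearly Kähler structures (Prop.~\ref{crit6}). Each has a finite index with respect to the indefinite inner product \eqref{pair6} (Thm.~\ref{spec6}, Cor.~\ref{ind6}), and this index is at most the Einstein co-index (Prop.~\ref{bound6}).
\item Its gradient flow is not parabolic at any point of $\cU$, for any choice of DeTurck field (Prop.~\ref{flow6}).
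\item The eigenvalues $\nu$ of the Hessian of $\cL$ correspond two-to-one to the eigenvalues $\mu$ of the Hessian of $\cQ$, by $(\nu+12)^2=12(\mu+12)$. Corresponding eigenspaces are isomorphic (Prop.~\ref{two6}).
\end{enumerate}
\end{theorem*}

In dimension seven, let $\cV$ be the set of stable exact $4$-forms $\psi$. Write $d\phi=4\tau_0\psi+*\tau_3$ for the torsion, and put $\cT(\psi)=\int_M(7\tau_0^2-5)\vol_g$. The same method gives the companion theorem.

\begin{theorem*}[Solé-Farré]
The functional $\cT:\cV\to\R$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cT\geq\cS$, with equality exactly at the rescalings of nearly parallel $G_2$-structures, up to orientation (Prop.~\ref{defect7}).
\item Nearly parallel $G_2$-structures are critical points (Prop.~\ref{crit7}). Each has a finite index with respect to the indefinite inner product \eqref{pair7} (Thm.~\ref{spec7}, Cor.~\ref{ind7}), and this index is at most the Einstein co-index (Prop.~\ref{bound7}).
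\item Its gradient flow is not parabolic (Prop.~\ref{flow7}).
\item After gauge fixing, and apart from the scaling direction, the eigenvalues $\nu$ and $\mu$ of the Hessians of $\cP$ and $\cT$ are related by $\mu=\nu(\nu+4)$ (Thm.~\ref{spec7}).
\end{enumerate}
\end{theorem*}

In \cite{Sol24a}, the Hessians are analysed with Foscolo's Hodge decomposition \cite{Fos17}, a $G_2$ analogue obtained from a Dirac operator, and Nordström's slice theorem \cite{Nor08}. The index bounds are deduced from descriptions of the Lichnerowicz Laplacian on forms, due to Moroianu and Semmelmann \cite{MS11}, Schwahn \cite{Sch22}, and Alexandrov and Semmelmann \cite{AS12}. Statement (iii) in dimension six is obtained by constructing DeTurck fields and computing a symbol. Two observations replace all of this.

First, the gradient of $\cQ$ is always a form of type $(2,2)$, with explicit components. The eigenvalue problem for the Hessian therefore splits pointwise, and the symbol of the flow misses an explicit direction.

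Second, the identity $\cQ-\cS=\frac1{10}\|\tau\|^2$ behind (i) also proves the index bound. The torsion form $\tau$ is a component of the gradient of $\cQ$. On the variations $\chi$ that count towards the index, two differentiations give
\[
\delta^2\cS=-\tfrac13(\HQ\chi,\chi)-\tfrac1{45}\|\HQ\chi\|^2\;,
\]
where $\HQ$ is the Hessian of $\cQ$. The negative eigenvalues of $\HQ$ lie in $(-12,0)$, and there the right-hand side is positive. The variation of the metric never has to be computed.

Our inputs are the linear algebra of stable forms, Bryant's formula for the scalar curvature of a $G_2$-structure, and textbook Riemannian geometry. The functionals, the statements and the identities behind (i) are Solé-Farré's. Formula \eqref{scal6} is a case of one of Bedulli and Vezzoni \cite{BV07}, and the type computation in Theorem~\ref{spec6}(a) appears in \cite{MNS08,Fos17}. Expressing the total scalar curvature through torsion is also standard in flux compactifications (cf.~\cite{HM05}), and a different functional built from scalar curvature and torsion is studied in \cite{GZ25}.

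One point of scope should be noted. The Euler--Lagrange equations in \cite{Sol24a} are written as if the variations were unconstrained, whereas they are exact. For $\cQ$ we show that the constraint produces no further critical points. For $\cT$ we show this only when $\tau_0$ has no zeros. The index of $\cT$ is defined, in \cite{Sol24a} as here, at nearly parallel structures.

\section{Stable forms and Hitchin functionals}

Manifolds are closed, connected and oriented. We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the pointwise inner product and norm, $(\cdot,\cdot)$ and $\|\cdot\|$ for their $L^2$ versions, and $\vol$ for the Riemannian volume form. The Laplacian is $\Delta=dd^*+d^*d$, and $L_Y$ is the Lie derivative. A dot denotes the derivative along a variation.

A form $w$ is \emph{stable} if its orbit under the general linear group is open at every point. The stable forms below have a volume form $\vol_w$, whose variation $\dot w\wedge\widehat w$ defines the \emph{Hitchin dual} $\widehat w$ \cite{Hit00,Hit01}.

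\begin{example}[Dimension six]
A stable $2$-form $\omega$ has $\vol_\omega=\omega^3/6$ and dual $\sigma=\omega^2/2$. In turn, $\vol_\sigma=2\vol_\omega$ and $\widehat\sigma=\omega$. Stable $3$-forms $\rho$ are taken to have stabiliser $\mathrm{SL}(3,\C)$. Such a form defines an almost complex structure for which $\rho+i\hr$ has type $(3,0)$. We have $\vol_\rho=\frac12\rho\wedge\hr$, and $\widehat{u\rho}=u\hr$ for a positive function $u$.
\end{example}

\begin{lemma}\label{type22}
If $\rho$ is stable and closed, then $d\hr$ has type $(2,2)$. Equivalently, $d\hr\wedge(Y\ip\rho)=0$ for all vectors $Y$.
\end{lemma}
\begin{proof}
The form $i\,d\hr=d(\rho+i\hr)$ has components of types $(3,1)$ and $(2,2)$ only, and $d\hr$ is real. The forms $Y\ip\rho$ are precisely the real forms of type $(2,0)+(0,2)$.
\end{proof}

\begin{example}[Dimension seven]
Stable $4$-forms $\psi$ are taken to be those of $G_2$-structures. Together with the orientation, $\psi$ determines a metric, and $\widehat\psi=*\psi=:\phi$. We have $\phi\wedge\psi=7\vol$ and $\vol_\psi=4\vol$. We put $\Omega^3_{27}=\{\gamma \in \Omega^3:\gamma\wedge\phi=0,\ \gamma\wedge\psi=0\}$ and $\Omega^4_{27}=*\Omega^3_{27}$.
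\end{example}

\begin{proposition}[Bryant {\cite[Prop.~1 and (4.28)]{Bry06}}]
If $d\psi=0$, then $d\phi=4\tau_0\psi+*\tau_3$ for a function $\tau_0$ and a form $\tau_3\in\Omega^3_{27}$, and the scalar curvature is
\begin{equation}\label{scal7}
s=42\tau_0^2-\tfrac12|\tau_3|^2=\tfrac18\langle d\phi,\psi\rangle^2-\tfrac12|d\phi|^2\;.
\end{equation}
\end{proposition}

We also use the theorem of Lichnerowicz and Obata \cite{Oba62}. If $\Ric=(n-1)g$, then the non-zero eigenvalues of $\Delta$ on functions are at least $n$, and $n$ occurs only on the round sphere.

\section{Nearly Kähler structures}

An $\SU(3)$-structure on $M^6$ is a pair $(\omega,\rho)$ modelled at each point on $\omega=\sum dx_j\wedge dy_j$ and $\rho+i\hr=dz_1\wedge dz_2\wedge dz_3$. It is \emph{nearly Kähler} if
\[
d\omega=3\rho\;,\qquad d\hr=-4\sigma\;.
\]
We recall the linear algebra that we need (cf.~\cite{Hit00,CS02,Fos17}). For $1$-forms $X$,
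\[
*\omega=\sigma,\quad *\rho=\hr,\quad |\omega|^2=3,\quad|\rho|^2=4,\quad |X\wedge\omega|^2=|X\wedge\hr|^2=2|X|^2\;.
\]
Let $\Omega^2_8$ be the space of primitive $(1,1)$-forms and $\Omega^4_8=*\Omega^2_8$. A form $\beta\in\Omega^2_8$ satisfies $\beta\wedge\omega=-*\beta$, and its wedge products with $\sigma$, $\rho$ and $\hr$ vanish. Every $4$-form splits orthogonally as
\begin{equation}\label{split6}
\chi=a\sigma+X\wedge\hr+\chi_8\;,\qquad a\in\Omega^0,\ X\in\Omega^1,\ \chi_8\in\Omega^4_8\;,
\end{equation}
and it has type $(2,2)$ exactly when $X=0$. The map $\beta\mapsto\beta\wedge\omega$ on $2$-forms has inverse
\[
\cK\chi=\tfrac a2\omega+*(X\wedge\hr)-*\chi_8\;,
\]
so $\dot\omega=\cK\dot\sigma$. Let $\Omega^3_{12}$ be the space of $3$-forms whose wedge products with $\omega$, $\rho$ and $\hr$ vanish. It is preserved by $*$. The $3$-forms $\gamma$ with $\gamma\wedge\omega=0$ are those of the form $b\rho+c\hr+\gamma_{12}$ with $\gamma_{12}\in\Omega^3_{12}$. On these, the derivative $\cI$ of $\rho\mapsto\hr$ is
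\[
\cI(b\rho+c\hr+\gamma_{12})=b\hr-c\rho-*\gamma_{12}\;.
\]

\subsection{Hitchin's functional in dimension six}

For an exact $3$-form $\gamma=d\beta$ and an exact $4$-form $\chi$, put $B(\gamma,\chi)=\int_M\beta\wedge\chi$. Hitchin's functional on pairs of stable exact forms is
\[
\cL(\rho,\sigma)=3\int_M\vol_\rho+4\int_M\vol_\sigma-12B(\rho,\sigma)\;.
\]
By Stokes' theorem,
\[
\delta\cL(\gamma,\chi)=B(\gamma,-3d\hr-12\sigma)+B(4d\omega-12\rho,\chi)\;.
\]
Its gradient for the inner product $B(\gamma,\chi')+B(\gamma',\chi)$ is therefore $(4d\omega-12\rho,\,-3d\hr-12\sigma)$. This vanishes at a nearly Kähler structure, where its linearisation is the Hessian
\begin{equation}\label{HL}
\HL(\gamma,\chi)=(4\,d\cK\chi-12\gamma,\ -3\,d\cI\gamma-12\chi)\;.
\end{equation}

\subsection{The functional $\cQ$}

Let $\omega\in\cU$. Since $\omega\wedge d\omega=d\sigma=0$, there is a unique function $u>0$ such that $d\omega=3u\rho$ and $(\omega,\rho)$ is an $\SU(3)$-structure. Then $\widehat{d\omega}=3u\hr$ and $\vol_{d\omega}=18u^2\vol$, so
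\[
\cQ(\omega)=\int_M(6u^2-4)\vol\;.
\]

\begin{lemma}
For $\omega\in\cU$ there is a form $\tau\in\Omega^2_8$ such that
\begin{align}
d\,\widehat{d\omega}&=-12u^2\sigma+3u\,\tau\wedge\omega\;,\label{tors6}\\
s&=30u^2-2\Delta\log u-\tfrac12|\tau|^2\;.\label{scal6}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{type22}, $d\,\widehat{d\omega}=c\sigma+3u\,\tau\wedge\omega$ for a function $c$ and some $\tau\in\Omega^2_8$. Applying $d$ to $\omega\wedge\widehat{d\omega}=0$ gives $36u^2+3c=0$, which proves \eqref{tors6}.

Put $f=\log u$ and $e=u\,d\theta$ on $M\times S^1$. The $G_2$-structure $\phi=e\wedge\omega+\hr$ has metric $g+u^2d\theta^2$, and $\psi=\sigma+e\wedge\rho=\sigma+\frac13d\theta\wedge d\omega$ is closed. By \eqref{tors6},
\[
d\phi=df\wedge e\wedge\omega-3u\,e\wedge\rho-df\wedge\hr-4u\sigma+\tau\wedge\omega\;.
\]
The five terms are orthogonal, so $|d\phi|^2=84u^2+4|df|^2+|\tau|^2$. Also $\langle d\phi,\psi\rangle=-24u$. By \eqref{scal7}, the scalar curvature of $M\times S^1$ is $30u^2-2|df|^2-\frac12|\tau|^2$. By the warped product formula, it also equals $s+2u^{-1}\Delta u=s+2\Delta f-2|df|^2$.
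\end{proof}

\begin{proposition}\label{defect6}
On $\cU$ we have
\begin{equation}\label{QS}
\cQ-\cS=\tfrac1{10}\|\tau\|^2\;,
\end{equation}
and $\tau=0$ exactly when $\omega$ is a rescaling of a nearly Kähler structure.
\end{proposition}
\begin{proof}
Integrating \eqref{scal6} gives \eqref{QS}. If $\tau=0$, applying $d$ to \eqref{tors6} gives $d(u^2)\wedge\sigma=0$. So $u$ is constant, and $(u^2\omega,u^3\rho)$ is nearly Kähler. The converse is immediate from \eqref{tors6}.
\end{proof}

We use $\sigma$ as a local coordinate on $\cU$. Stability and positivity are open conditions, so the tangent vectors are the exact $4$-forms $\chi=\dot\sigma$. The indefinite inner product of \cite{Sol24a} is
\begin{equation}\label{pair6}
[\chi,\chi']=\frac13\int_M\cK\chi\wedge\chi'=\frac13\int_M\cK\chi\wedge\cK\chi'\wedge\omega\;.
\end{equation}
Since $\delta\cQ=\int_M\frac13d\dot\omega\wedge\widehat{d\omega}-4\dot\omega\wedge\sigma$, Stokes' theorem gives $\delta\cQ(\chi)=[G,\chi]$, where the gradient is the exact form
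\begin{equation}\label{grad6}
G=-d\,\widehat{d\omega}-12\sigma=12(u^2-1)\sigma-3u\,\tau\wedge\omega\;.
\end{equation}

\begin{proposition}\label{crit6}
The critical points of $\cQ$ are the nearly Kähler structures.
\end{proposition}
\begin{proof}
Nearly Kähler means $u=1$ and $\tau=0$, and then $G=0$. Conversely, at a critical point $\beta=\cK G=6(u^2-1)\omega-3u\tau$ pairs to zero with every exact $4$-form, so it is closed. It has type $(1,1)$, so $\beta\wedge\widehat{d\omega}=0$. Applying $d$ and using \eqref{tors6} gives $|\tau|^2=24(u^2-1)$. As $\sigma$ is exact, $0=\int_M\beta\wedge\sigma=18\int_M(u^2-1)\vol$. Hence $\tau=0$ and $u=1$.
\end{proof}

Now fix a nearly Kähler structure. The Hessian $\HQ$ is the linearisation of $G$, so $\delta^2\cQ(\chi,\chi')=[\HQ\chi,\chi']$. The following lemma is our main computation.

\begin{lemma}\label{key6}
For an exact form $\chi$ written as in \eqref{split6},
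\begin{equation}\label{HQ}
\HQ\chi=-d\cI d\cK\chi-12\chi=24\dot u\,\sigma-3\dot\tau\wedge\omega\;,
\end{equation}
where $\dot\tau\in\Omega^2_8$ and $24\dot u=-6a-4d^*X$.
\end{lemma}
\begin{proof}
Differentiate the two expressions in \eqref{grad6}. We have $\dot\tau\in\Omega^2_8$ because $\tau$ vanishes at the base point. With $\beta=\cK\chi$, the variation of $18u^2\vol=\vol_{d\omega}$ is
\[
36\dot u\vol+18\beta\wedge\sigma=3\,d\beta\wedge\hr=3\,d(\beta\wedge\hr)+12\beta\wedge\sigma\;.
\]
Here $\beta\wedge\sigma=\frac32a\vol$. Moreover $\beta\wedge\hr=2*X$, because $X'\wedge\hr\wedge*(X\wedge\hr)=2\langle X',X\rangle\vol$ for every $1$-form $X'$. Since $d*X=-d^*X\vol$, we obtain $36\dot u=-9a-6d^*X$.
\end{proof}

\begin{definition}[\cite{Sol24a}]
Let $E$ be the space of exact forms in $\Omega^4_8$, and let $\cW=\{d(f\hr):f\in\Omega^0\}\oplus E$. The \emph{Hitchin index} $\Ind_\omega$ is the number of independent eigenforms of $\HQ$ in $\cW$ with negative eigenvalue, minus one.
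\end{definition}

In \cite{Sol24a}, $\cW$ arises as a slice to the diffeomorphism orbit. We do not need this, and Corollary~\ref{ind6} describes the index without a choice of gauge.

\begin{theorem}\label{spec6}
At a nearly Kähler structure the following hold.
\begin{enumerate}[label=(\alph*)]
\item $\HQ$ preserves $E$ and equals $\Delta-12$ on it. Its eigenvalues on $E$ are discrete, have finite multiplicity and are greater than $-12$.
\item If $\chi$ is exact and $\HQ\chi=\mu\chi$ with $\mu\neq0$, then $X=0$ and $(\mu+6)a=0$. In particular, $\chi\in E$ if $\mu\notin\{0,-6\}$.
\item $\HQ\sigma=-6\sigma$. Every eigenform in $\cW$ lies in $\R\sigma\oplus E$, except possibly when $\mu=0$ and $M$ is the round sphere.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Let $\chi\in E$. Then $\dot u=0$, so the exact form $\HQ\chi=-3\dot\tau\wedge\omega$ lies in $E$. The form $\beta=\cK\chi=-*\chi$ satisfies
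\[
\beta\wedge\omega=\chi\;,\qquad\beta\wedge\rho=0\;,\qquad\beta\wedge\hr=0\;.
\]
Applying $d$ to these three equations shows that $d\beta\in\Omega^3_{12}$. Hence $\cI d\beta=-*d\beta$, and $-d\cI d\beta=-d*d*\chi=\Delta\chi$. The rest follows because $\Delta$ is elliptic, and positive on exact forms.

(b) By \eqref{HQ}, $\HQ\chi$ has type $(2,2)$, so $X=0$. The $\sigma$-component of the equation then reads $-6a=\mu a$.

(c) The first claim follows from the first expression in \eqref{HQ}. For $\chi=d(f\hr)+\chi_0$ with $\chi_0\in E$, we have $a=-4f$ and $X=df$. If $\mu\neq0$, then $f$ is constant by (b). If $\mu=0$, then $\dot u=0$, that is, $\Delta f=6f$. So $f=0$ unless $M$ is the round sphere.
\end{proof}

\begin{corollary}\label{ind6}
Let $E_-\subset E$ be spanned by the eigenforms with negative eigenvalue. Then
\[
\Ind_\omega=\dim E_-=\sum_{\lambda\in(0,12)}\dim\{\beta\in\Omega^2_8: d^*\beta=0,\ \Delta\beta=\lambda\beta\}<\infty\;.
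\]
This is also the number of independent eigenforms in the whole tangent space that have negative eigenvalue and preserve the volume form to first order.
\end{corollary}
\begin{proof}
The first equality follows from (c). The second follows from (a) by applying $*$, since closed eigenforms of $\Delta$ with $\lambda>0$ are exact. The last claim follows from (b), since the variation of $\vol$ is $\frac32a\vol$.
\end{proof}

\begin{remark}
Some such restriction on the eigenforms is necessary. By Lemma~\ref{key6}, the form $\chi_f=\HQ d(f\hr)$ has $X=0$ and $a=-4(\Delta f-6f)$, so $(\HQ+6)\chi_f\in E$. By the symmetry of $\HQ$, this element is $[\cdot,\cdot]$-orthogonal to $E$, on which $[\cdot,\cdot]$ is definite. Thus $\HQ\chi_f=-6\chi_f$, and $-6$ has infinite multiplicity on the whole tangent space.
\end{remark}

\begin{proposition}\label{two6}
Every eigenvalue $\mu$ of $\HQ$ is greater than $-12$. For each of the two roots $\nu$ of $(\nu+12)^2=12(\mu+12)$, the map
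\[
\chi\mapsto\Big(\frac{4}{\nu+12}\,d\cK\chi,\ \chi\Big)
\]
is an isomorphism from $\ker(\HQ-\mu)$ to $\ker(\HL-\nu)$. All eigenspaces of $\HL$ arise in this way.
\end{proposition}
\begin{proof}
The first claim follows from Theorem~\ref{spec6}(a),(b). Put $k=\nu+12$. By \eqref{HL}, the eigenvalue equations for $\HL$ are
\[
4\,d\cK\chi=k\gamma\;,\qquad-3\,d\cI\gamma=k\chi\;.
\]
If $k\neq0$, eliminating $\gamma$ turns them into $(\HQ+12)\chi=\frac{k^2}{12}\chi$.

It remains to exclude $k=0$. In that case $\HQ\chi=-12\chi$, so $\chi=0$. Apply Lemma~\ref{type22} to $\rho+t\gamma$ and differentiate at $t=0$. Since $d\cI\gamma=0$, this gives $\sigma\wedge(Y\ip\gamma)=0$ for all $Y$, which is equivalent to $\omega\wedge\gamma=0$. So $\gamma=b\rho+c\hr+\gamma_{12}$, and $\omega\wedge\cI\gamma=0$ as well. Applying $d$ to these two equations gives $\rho\wedge\gamma=\rho\wedge\cI\gamma=0$, that is, $b=c=0$. Then $*\gamma=-\cI\gamma$ is closed. Being also exact, $\gamma$ vanishes.
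\end{proof}

No gauge fixing is needed here. The map $d\cK$ sends $\sigma$ to $\frac32\rho$ and $E$ into $\Omega^3_{12}$, so the eigenforms in $\R\sigma\oplus E$ go to the gauge-fixed eigenforms of $\HL$ described in \cite[\S3.1]{Sol24a}.

\section{Nearly parallel $G_2$-structures}

A $G_2$-structure is \emph{nearly parallel} if $d\phi=4\psi$. Every $4$-form splits orthogonally as
\begin{equation}\label{split7}
\chi=a\psi+X\wedge\phi+\chi_{27}\;,\qquad a\in\Omega^0,\ X\in\Omega^1,\ \chi_{27}\in\Omega^4_{27}\;,
\end{equation}
and $X=0$ exactly when $\chi\wedge(Y\ip\psi)=0$ for all $Y$. We have $|X\wedge\phi|^2=4|X|^2$ and $*(X\wedge\phi)\wedge\phi=-4*X$. Along $\dot\psi=\chi$, the variation of $\vol$ is $\frac74a\vol$, and that of $\phi$ is
\[
\cJ\chi=\tfrac34a\phi+*(X\wedge\phi)-*\chi_{27}
\]
(see \cite{Hit00} and \cite[\S6]{Bry06}).

\subsection{Hitchin's functional in dimension seven}

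Exact $4$-forms carry the indefinite inner product
\begin{equation}\label{pair7}
[d\eta,\chi]=\int_M\eta\wedge\chi\;,
\end{equation}
and $\int_M\chi\wedge\Theta=[\chi,d\Theta]$ for any $3$-form $\Theta$. Hitchin's functional $\cP(\psi)=\int_M\vol_\psi-2[\psi,\psi]$ therefore has gradient $d\phi-4\psi=4(\tau_0-1)\psi+*\tau_3$. At a nearly parallel structure, its Hessian is
\begin{equation}\label{HP}
\HP\chi=d\cJ\chi-4\chi=4\dot\tau_0\,\psi+*\dot\tau_3\;,\qquad\dot\tau_3\in\Omega^3_{27}\;.
\end{equation}

\subsection{The functional $\cT$}

\begin{proposition}\label{defect7}
On $\cV$ we have
\begin{equation}\label{TS}
\cT-\cS=\tfrac1{12}\|\tau_3\|^2\;,
\end{equation}
and $\tau_3=0$ exactly when $\psi$ is a rescaling of a nearly parallel structure, up to orientation.
\end{proposition}
\begin{proof}
Integrating \eqref{scal7} gives \eqref{TS}. If $\tau_3=0$, then $d\tau_0\wedge\psi=0$, so $\tau_0$ is constant. It is non-zero, because $\psi$ is exact and $\int_M\phi\wedge\psi>0$. Then $\tau_0^4\psi$ is nearly parallel for one of the two orientations. The converse is immediate.
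\end{proof}

\begin{lemma}
At any $\psi\in\cV$, and for an exact form $\chi$ written as in \eqref{split7},
\begin{equation}\label{dtau}
\dot\tau_0=\tfrac17d^*X-\tfrac14a\tau_0-\tfrac1{14}\langle\chi,*\tau_3\rangle\;.
\end{equation}
The gradient of $\cT$ is $d\Theta$, where
\[
\Theta=\tfrac54(\tau_0^2-1)\phi-\tau_0\tau_3+\tfrac12*(d\tau_0\wedge\phi)\;.
\]
It satisfies $d\Theta\wedge(Y\ip\psi)=0$ for all $Y$, and
\begin{equation}\label{trace7}
d\Theta\wedge\phi=\big(2\Delta\tau_0+35\tau_0(\tau_0^2-1)-\tau_0|\tau_3|^2\big)\vol\;.
\end{equation}
\end{lemma}
\begin{proof}
The variation of $28\tau_0\vol=\phi\wedge d\phi$ is
\begin{align*}
(28\dot\tau_0+49a\tau_0)\vol&=2\cJ\chi\wedge d\phi+d(\cJ\chi\wedge\phi)\\
&=\big(42a\tau_0-2\langle\chi,*\tau_3\rangle+4d^*X\big)\vol\;,
\end{align*}
which is \eqref{dtau}. Substituting this and integrating by parts, we find
\[
\delta\cT(\chi)=\int_M\Big(\tfrac{35}4a(\tau_0^2-1)-\tau_0\langle\chi,*\tau_3\rangle+2\langle X,d\tau_0\rangle\Big)\vol=\int_M\chi\wedge\Theta\;.
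\]
Diffeomorphism invariance gives $0=\delta\cT(L_Y\psi)=\int_M(Y\ip\psi)\wedge d\Theta$ for every vector field $Y$, so the integrand vanishes. Finally, \eqref{trace7} follows from $d\Theta\wedge\phi=d(\Theta\wedge\phi)+\Theta\wedge d\phi$ and $\Theta\wedge\phi=-2*d\tau_0$.
\end{proof}

\begin{proposition}\label{crit7}
Nearly parallel structures are critical points of $\cT$. Up to orientation, they are the only critical points at which $\tau_0$ has no zeros.
\end{proposition}
\begin{proof}
At a nearly parallel structure, $\Theta=0$. Conversely, suppose $d\Theta=0$. As $\psi$ is exact, $0=\int_M\Theta\wedge\psi=\frac{35}4\int_M(\tau_0^2-1)\vol$. Dividing \eqref{trace7} by $\tau_0$ and integrating gives $2\|d\tau_0/\tau_0\|^2+\|\tau_3\|^2=0$. So $\tau_3=0$ and $\tau_0=\pm1$.
\end{proof}

Now fix a nearly parallel structure. The Hessian of $\cT$ is
\begin{equation}\label{HT}
\HT\chi=d\dot\Theta\;,\qquad\dot\Theta=\tfrac52\dot\tau_0\,\phi-\dot\tau_3+\tfrac12*(d\dot\tau_0\wedge\phi)\;.
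\end{equation}

\begin{definition}[\cite{Sol24a}]
Let $E$ be the space of exact forms in $\Omega^4_{27}$, and let $\cW=\{d(f\phi):f\in\Omega^0\}\oplus E$. The \emph{Hitchin index} $\Ind_\psi$ is the number of independent eigenforms of $\HT$ in $\cW$ with negative eigenvalue, minus one.
\end{definition}

\begin{theorem}\label{spec7}
At a nearly parallel structure the following hold.
\begin{enumerate}[label=(\alph*)]
\item Both Hessians preserve $E$. On it, $\HP=-d*-\,4$ and $\HT=\HP(\HP+4)$.
\item Their eigenvalues on $E$ are discrete and have finite multiplicity. The $\mu$-eigenspace of $\HT$ in $E$ is the orthogonal sum of the $\nu$-eigenspaces of $\HP$ in $E$ with $\nu(\nu+4)=\mu$. In particular, $\mu\geq-4$.
\item $\HP\psi=-\psi$ and $\HT\psi=-\frac52\psi$. Every eigenform in $\cW$ of either Hessian lies in $\R\psi\oplus E$, except possibly when the eigenvalue is $0$ and $M$ is the round sphere.
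\end{enumerate}
\end{theorem}
\begin{proof}
(a) For $\chi\in E$ we have $\cJ\chi=-*\chi$, and $\dot\tau_0=0$ by \eqref{dtau}. So $\HP\chi=*\dot\tau_3$ lies in $E$. Moreover $\dot\Theta=-*\HP\chi$, and hence $\HT\chi=-d*\HP\chi=(\HP+4)\HP\chi$.

(b) On $E$, the operator $\HP$ is $L^2$-symmetric and $(\HP+4)^2=d*d*=\Delta$. Its eigenvalues are therefore discrete and have finite multiplicity. On $E$, $\HT$ agrees with the elliptic operator $\Delta+4\,d*$. So each of its eigenspaces is finite-dimensional, and $\HP$ preserves and diagonalises it.

(c) For $\chi=\psi$ we have $\dot\tau_0=-\frac14$ and $\dot\tau_3=0$, which gives the two eigenvalues. For $\chi=d(f\phi)+\chi_0$ with $\chi_0\in E$, we have $a=4f$, $X=df$ and $7\dot\tau_0=\Delta f-7f$. The values of both Hessians have no $X$-component, by \eqref{HP} and by linearising $d\Theta\wedge(Y\ip\psi)=0$. So a non-zero eigenvalue forces $df=0$. If $\HP\chi=0$, then $\dot\tau_0=0$. If $\HT\chi=0$, then linearising \eqref{trace7} gives $(\Delta+35)\dot\tau_0=0$, and again $\dot\tau_0=0$. In both cases $\Delta f=7f$, so $f=0$ unless $M$ is the round sphere.
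\end{proof}

The eigenvalue of $\HT$ on $\psi$ is given as $-3$ in \cite{Sol24a}, but only its sign matters for the index. Since $\nu(\nu+4)<0$ exactly when $\nu\in(-4,0)$, putting $\lambda=-4-\nu$ gives the following.

\begin{corollary}\label{ind7}
Let $E_-\subset E$ be spanned by the eigenforms of $\HP$ with eigenvalue in $(-4,0)$. Then
\[
\Ind_\psi=\dim E_-=\sum_{\lambda\in(-4,0)}\dim\{\chi\in\Omega^4_{27}:d*\chi=\lambda\chi\}<\infty\;.
\]
\end{corollary}

\section{Outlook}

Our argument only sees the variations of the metric that come from $\cU$ or $\cV$. This suffices for the lower bounds. It does not recover the exact formulae for the Einstein co-index that follow from \cite{Sch22,AS12}, which also count harmonic forms and further eigenforms, and we do not treat the homogeneous examples.

We do not know whether $\cT$ has critical points at which $\tau_0$ vanishes somewhere. The counterpart of $\tau_0$ in dimension six is the function $u$, which is positive by the definition of $\cU$. This suggests adding the condition $\tau_0>0$ to the definition of $\cV$.

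\appendix

\section{Non-parabolicity of the gradient flows}

For a covector $\xi\neq0$, let $Z_\xi$ be the space of $4$-forms $\chi$ at that point with $\xi\wedge\chi=0$. A flow of exact $4$-forms is \emph{parabolic} (in the direction of closed forms, cf.~\cite{BX11}) if, for every $\xi\neq 0$, the eigenvalues on $Z_\xi$ of the principal symbol of its linearisation have negative real part. A DeTurck trick replaces the gradient flow $\partial_t\sigma=G$ of $\cQ$ by
\begin{equation}\label{deturck}
\partial_t\sigma=G+L_{V(\sigma)}\sigma\;,
\end{equation}
where the vector field $V(\sigma)$ is a first-order differential expression in $\sigma$, possibly involving background data.

\begin{proposition}\label{flow6}
For every $\omega\in\cU$, every $V$ and every $\xi\neq0$, the principal symbol of \eqref{deturck} is singular on $Z_\xi$. Hence neither this flow nor its time reversal is parabolic.
\end{proposition}
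\begin{proof}
We show that the image of the symbol is orthogonal to $\xi\wedge\hr$, which is a non-zero element of $Z_\xi$.

By Lemma~\ref{type22}, $d\,\widehat{d\omega}\wedge(Y\ip d\omega)=0$ for all $Y$. Linearising this identity shows that $\dot G\wedge(Y\ip\rho)$ has order at most one in $\dot\sigma$. So the second-order symbol of $\dot G$ takes values in forms of type $(2,2)$, and these are orthogonal to $\xi\wedge\hr$.

The symbol of $L_V\sigma=d(V\ip\sigma)$ takes values of the form $\xi\wedge(Y\ip\omega)\wedge\omega$. After scaling $\xi$ and choosing an adapted frame, we may assume $\xi=dx_1$. Every monomial of such a value then contains $dx_2\wedge dy_2$ or $dx_3\wedge dy_3$. No monomial of
\[
\xi\wedge\hr=dx_1\wedge dy_1\wedge(dx_2\wedge dx_3-dy_2\wedge dy_3)
\]
contains either.
\end{proof}

The last paragraph applies equally to the top-order symbol when $V$ has higher order.

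\begin{proposition}\label{flow7}
The gradient flow $\partial_t\psi=d\Theta$ of $\cT$ is not parabolic at any $\psi\in\cV$.
\end{proposition}
\begin{proof}
The operator $\psi\mapsto d\Theta$ has order at most three. By \eqref{dtau} and \eqref{trace7}, the third-order part of $d\dot\Theta\wedge\phi$ is $\frac27(\Delta d^*X)\vol$. Its symbol is non-zero on $\xi\wedge\phi\in Z_\xi$, so the principal symbol has order three. It therefore changes sign under $\xi\mapsto-\xi$, and so do its eigenvalues.
\end{proof}

\section{Second variation of the Einstein--Hilbert action}

We deduce the index bounds from \eqref{QS} and \eqref{TS}. The following standard argument (cf.~\cite{Koi79} and \cite[Ch.~4]{Bes87}) spares us from checking that the variations of the metric are trace-free and divergence-free.

\begin{lemma}\label{coindex}
Let $\Ric_g=(n-1)g$, let $F$ be a finite-dimensional vector space, and let $\chi\mapsto h_\chi$ be a linear map from $F$ to symmetric $2$-tensors. Suppose that $\dot s=0$ along each $h_\chi$, and that $\delta^2\cS(h_\chi,h_\chi)>0$ for $\chi\neq0$. Then the Einstein co-index of $g$ is at least $\dim F$.
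\end{lemma}
\begin{proof}
By Berger and Ebin \cite{BE69}, $h_\chi=h+L_Yg$ for a unique divergence-free tensor $h$. Since $s$ is constant, $\dot s$ vanishes along $L_Yg$, and hence along $h$. The variation formula \cite[Thm.~1.174]{Bes87}
\[
\dot s=\Delta\tr h+\operatorname{div}\operatorname{div}h-\langle\Ric,h\rangle
\]
gives $\Delta\tr h=(n-1)\tr h$. So $\tr h=0$ by the Lichnerowicz estimate. As $g$ is a critical point of the diffeomorphism-invariant functional $\cS$, the tensor $L_Yg$ lies in the kernel of $\delta^2\cS$. Thus $\delta^2\cS(h,h)>0$ for $\chi\neq0$. In particular, the linear map $\chi\mapsto h$ is injective.
\end{proof}

\subsubsection*{Nearly Kähler manifolds}

\begin{proposition}\label{bound6}
The Einstein co-index of a nearly Kähler manifold is at least $\Ind_\omega$.
\end{proposition}
\begin{proof}
For $\chi\in E$, let $h_\chi$ be the variation of the metric along the curve $\sigma+t\chi$ in $\cU$. By Lemma~\ref{key6}, $\dot u=0$ and $\HQ\chi=3*\dot\tau$. In particular, $\dot s=0$ by \eqref{scal6}. Differentiate \eqref{QS} twice at $t=0$, where $\cQ$ and $\cS$ are critical and $\tau=0$. Since $[\cdot,\cdot]=-\frac13(\cdot,\cdot)$ on $E$, we obtain
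\[
\delta^2\cS(h_\chi,h_\chi)=[\HQ\chi,\chi]-\tfrac15\|\dot\tau\|^2=-\tfrac13(\HQ\chi,\chi)-\tfrac1{45}\|\HQ\chi\|^2\;.
\]
The space $E_-$ is an $L^2$-orthogonal sum of eigenspaces of $\HQ$ with $\mu\in(-12,0)$. On each of them, the right-hand side is $-\frac1{45}\mu(\mu+15)\|\chi\|^2$. So this quadratic form is positive definite on $E_-$, and Lemma~\ref{coindex} applies.
\end{proof}

\subsubsection*{Nearly parallel $G_2$-manifolds}

\begin{proposition}\label{bound7}
The Einstein co-index of a nearly parallel $G_2$-manifold is at least $\Ind_\psi$.
\end{proposition}
\begin{proof}
For $\chi\in E$, let $h_\chi$ be the variation of the metric along $\psi+t\chi$. By the proof of Theorem~\ref{spec7}(a), $\dot\tau_0=0$ and $\dot\Theta=-\dot\tau_3=-*\HP\chi$. In particular, $\dot s=0$ by \eqref{scal7}. Differentiating \eqref{TS} twice gives
\[
\delta^2\cS(h_\chi,h_\chi)=\int_M\chi\wedge\dot\Theta-\tfrac16\|\dot\tau_3\|^2=-(\HP\chi,\chi)-\tfrac16\|\HP\chi\|^2\;.
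\]
The space $E_-$ is an $L^2$-orthogonal sum of eigenspaces of $\HP$ with $\nu\in(-4,0)$. On each of them, the right-hand side is $-\frac16\nu(\nu+6)\|\chi\|^2$. So this quadratic form is positive definite on $E_-$, and Lemma~\ref{coindex} applies.
\end{proof}

\begin{thebibliography}{MNS08}

\bibitem[AS12]{AS12}
B.~Alexandrov and U.~Semmelmann.
Deformations of nearly parallel $G_2$-structures.
\emph{Asian J. Math.}, 16:713--744, 2012.

\bibitem[BE69]{BE69}
M.~Berger and D.~Ebin.
Some decompositions of the space of symmetric tensors on a Riemannian manifold.
\emph{J. Differential Geometry}, 3:379--392, 1969.

\bibitem[Bes87]{Bes87}
A.~L. Besse.
\emph{Einstein manifolds}. Springer, 1987.

\bibitem[Bry06]{Bry06}
R.~Bryant.
Some remarks on $G_2$-structures.
In \emph{Proceedings of Gökova Geometry-Topology Conference 2005}, pages 75--109, 2006.

\bibitem[BV07]{BV07}
L.~Bedulli and L.~Vezzoni.
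The Ricci tensor of $SU(3)$-manifolds.
\emph{J. Geom. Phys.}, 57:1125--1146, 2007.

\bibitem[BX11]{BX11}
R.~Bryant and F.~Xu.
Laplacian flow for closed $G_2$-structures: short time behavior, 2011. arXiv:1101.2004.

\bibitem[CS02]{CS02}
S.~Chiossi and S.~Salamon.
The intrinsic torsion of $SU(3)$ and $G_2$ structures.
In \emph{Differential Geometry, Valencia 2001}, 2002. arXiv:math/0202282.

\bibitem[Fos17]{Fos17}
L.~Foscolo.
Deformation theory of nearly Kähler manifolds.
\emph{J. London Math. Soc.}, 95:586--612, 2017.

\bibitem[GZ25]{GZ25}
P.~Gianniotis and G.~Zacharopoulos.
A $G_2$-Hilbert functional in $G_2$-geometry, 2025. arXiv:2505.06872.

\bibitem[Hit00]{Hit00}
N.~Hitchin.
The geometry of three-forms in six and seven dimensions, 2000. arXiv:math/0010054.

\bibitem[Hit01]{Hit01}
N.~Hitchin.
Stable forms and special metrics, 2001. arXiv:math/0107101.

\bibitem[HM05]{HM05}
T.~House and A.~Micu.
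M-theory compactifications on manifolds with $G_2$ structure.
\emph{Class. Quantum Grav.}, 22, 2005. arXiv:hep-th/0412006.

\bibitem[KL20]{KL20}
S.~Karigiannis and J.~D. Lotay.
Deformation theory of $G_2$ conifolds.
\emph{Comm. Anal. Geom.}, 28:1057--1210, 2020.

\bibitem[Koi79]{Koi79}
N.~Koiso.
On the second derivative of the total scalar curvature.
\emph{Osaka J. Math.}, 16:413--421, 1979.

\bibitem[MNS08]{MNS08}
A.~Moroianu, P.-A. Nagy, and U.~Semmelmann.
Deformations of nearly Kähler structures.
\emph{Pacific J. Math.}, 235:57--72, 2008.

\bibitem[MS11]{MS11}
A.~Moroianu and U.~Semmelmann.
Infinitesimal Einstein deformations of nearly Kähler metrics.
\emph{Trans. Amer. Math. Soc.}, 363:3057--3069, 2011.

\bibitem[Nor08]{Nor08}
J.~Nordström.
\emph{Deformations and gluing of asymptotically cylindrical manifolds with exceptional holonomy}.
PhD thesis, University of Cambridge, 2008.

\bibitem[Oba62]{Oba62}
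M.~Obata.
Certain conditions for a Riemannian manifold to be isometric with a sphere.
\emph{J. Math. Soc. Japan}, 14:333--340, 1962.

\bibitem[Sch22]{Sch22}
P.~Schwahn.
Coindex and rigidity of Einstein metrics on homogeneous Gray manifolds.
\emph{J. Geom. Anal.}, 32, 2022. arXiv:2203.08005.

\bibitem[Sol24a]{Sol24a}
E.~Solé-Farré.
Stability of nearly Kähler and nearly parallel $G_2$-manifolds, 2024. arXiv:2410.21103.

\bibitem[Sol24b]{Sol24b}
E.~Solé-Farré.
The Hitchin index in cohomogeneity one nearly Kähler structures, 2024. arXiv:2410.21106.

\end{thebibliography}

\end{document}
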